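# A short proof of the variational principles for fractal percolation on self-affine sponges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barral and Brunet proved that the Hausdorff and packing dimensions of fractal percolation on a good self-affine sponge are the suprema of the corresponding dimensions of inhomogeneous Mandelbrot measures. We prove both principles at once, in full generality. The upper bounds come from one explicit auxiliary measure, and the lower bounds from one second moment estimate. A final section, not needed for this proof, answers two questions from their paper.

## 1. Setting and results

### The model

Let $I$ be a finite set, $P$ the simplex of probability vectors on $I$, and $\Sigma=I^{\mathbb N}$. Write $x|k$ for the prefix of length $k$ of $x$, and $[w]$ for the cylinder of a word $w$. For $i\in I$ let
$$f_i(z)=(f_{i,1}(z_1),\dots,f_{i,d}(z_d)),$$
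where $f_{i,j}:[0,1]\to[0,1]$ is affine with slope $a_{i,j}$ and $0<|a_{i,j}|<1$. The coding map is $\pi x=\lim_n f_{x_1}\circ\dots\circ f_{x_n}(0)$. For $q\in P$ put $\chi_j(q)=-\sum_iq(i)\log|a_{i,j}|$.

For $D\subset\{1,\dots,d\}$, write $i\sim_Di'$ if $f_{i,j}=f_{i',j}$ for all $j\in D$, and let $[i]_D$ be the class of $i$. We assume that the sponge is *good* in the sense of [DS] and [BB, Definition 1.4]:

> **(G)** If $D=\{j:\chi_j(q)\le t\}$ for some $q\in P$ and $t\ge0$, and if $i\not\sim_Di'$, then $f_{i,j}((0,1))\cap f_{i',j}((0,1))=\emptyset$ for some $j\in D$.

This class contains the Barański and Gatzouras–Lalley carpets and sponges.

Attach to the finite words $v$ independent copies $c(v)$ of a random vector $c\in\{0,1\}^I$, whose coordinates may be dependent. Assume
$$\alpha_i:=\mathbb P(c_i=1)>0,\qquad M:=\sum_i\alpha_i>1 .$$
A word $w$ is *alive* if $c_{w_n}(w|n-1)=1$ for all $n\le|w|$. This has probability $\alpha(w)=\prod_n\alpha_{w_n}$. Let $\Sigma_\omega$ be the set of $x$ all of whose prefixes are alive, and let $K_\omega=\pi\Sigma_\omega$. *Survival* is the event $K_\omega\ne\emptyset$. The *deterministic case* is the case where all $\alpha_i=1$.

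Consider random weights $W(v)\in[0,\infty)^I$ with $\mathbb E\sum_iW_i(v)=1$ and with $W_i(v)=0$ whenever $c_i(v)=0$. Suppose that the pairs $(c(v),W(v))$ are independent and that their laws depend only on $|v|$. The martingale limits
$$\nu([w])=\lim_{n\to\infty}\sum_{|v|=n,\ [v]\subset[w]}\ \prod_{t\le n}W_{v_t}(v|t-1)$$
define a measure on $\Sigma_\omega$. Its image $\mu=\pi_*\nu$ is an *inhomogeneous Mandelbrot measure* (IMM). It is *non-degenerate* if $\mathbb P(\mu\neq0)>0$.

Fix positive integers $\ell=(\ell_r)_{r\ge1}$, put $L_r=\ell_1+\dots+\ell_r$ and $L_0=0$, and assume
$$\ell_r\to\infty,\qquad \ell_r=o(L_{r-1}).$$
(In [BB], $\ell$ is also strictly increasing.) The interval $(L_{r-1},L_r]$ is the $r$-th *block*. An IMM has *type $\ell$* if the law of $W(v)$ depends only on the block containing $|v|+1$.

For a nonzero measure $\mu$, the statement $\dim_H\mu=s$ means that every Borel set of positive measure has Hausdorff dimension at least $s$, and some Borel set of full measure has Hausdorff dimension $s$. The meaning of $\dim_P\mu=s$ is analogous.

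**Theorem 1** ([BB, Theorems 1.6 and 1.9]). *Almost surely on survival,*
$$\dim_HK_\omega=\sup_\mu\dim_H\mu,\qquad \dim_PK_\omega=\sup_\mu\dim_P\mu,$$
*where $\mu$ ranges over the non-degenerate IMMs of type $\ell$. In the deterministic case the second supremum is attained.*

No measure carried by $K_\omega$ has larger dimension than $K_\omega$. We approach both suprema along a countable family of IMMs chosen in advance, so null sets cause no ambiguity.

### Previous work

Deterministic carpets were treated by Bedford [Be], McMullen [Mc], Gatzouras and Lalley [GL1] and Barański [Ba], and Sierpiński sponges by Kenyon and Peres [KP]. Kolossváry [K] computed box dimensions of deterministic Barański and Gatzouras–Lalley sponges by the method of types. Random Sierpiński carpets and sponges were treated by Gatzouras and Lalley [GL2] and by Barral and Feng [BF].

Das and Simmons [DS] showed that invariant measures do not suffice when $d\ge3$. They stated a variational principle over exponentially periodic Bernoulli measures. Barral and Brunet report a gap in its proof and leave its validity open.

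The only proof of Theorem 1 that I know is the one in [BB]. Its lower bounds use size-biasing, $L^q$ estimates for inhomogeneous martingales, recursive estimates of partition functions near $q=1$, and a proof that boundaries of boxes carry no mass (§§2–4). The Hausdorff upper bound uses a covering construction (§5). The packing principle needs a further covering and a concatenation construction (§7).

### What is new

Sections 2–5 give a new proof of Theorem 1, which uses no result of [BB] or [DS]. Let $m$ be a product measure on $\Sigma$, and let $Q_N(x)$ be the symbolic approximate cube of size $e^{-N}$ around $x$. Everything is read off from the ratios
$$\frac{m(Q_N(x)\cap[x|k])}{\alpha(x|k)},\qquad k\ge0,$$
which the law of large numbers evaluates.

* Each ratio gives a lower bound for the mass of a ball under one auxiliary measure. This yields both upper bounds, without constructing coverings.
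* The sum of the ratios bounds a second moment. This yields non-degeneracy and both lower bounds, without $L^q$ recursions or any study of boundaries.

From [BB] I keep the exponent $F_N$, the percolation weights, block frequencies, and perturbation towards the vector $q^*$ below. Writing the exponent without ordering the coordinates follows [DS]. The second moment method for percolation on trees is as in Lyons [L]. Bounding the local dimension of one measure at every point is McMullen's strategy [Mc]. Mixing over frequency vectors is a standard device of universal coding [CT].

Section 6 proves the following addition, which to my knowledge is new. It answers the questions stated after Theorem 1.6 and in Remark 1.8 of [BB]. The measures $\mu_p$ and the term *admissible* are defined in Section 2.

**Theorem 2.** *(a) The Hausdorff supremum in Theorem 1 is always attained.*

*(b) Almost surely on survival, $\dim_HK_\omega$ is the supremum of $\dim_H\mu_p$ over the admissible sequences $p_n=\gamma(n)$ for which $\gamma:(0,\infty)\to P$ is continuous and $\gamma(\beta t)\equiv\gamma(t)$ for some $\beta>1$.*

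In the deterministic case, (b) gives the principle stated by Das and Simmons. I do not reprove the dimension formula of [BB] for general weights, which Theorem 1 does not need, or their refinements for carpets and for equal linear parts.

### Standard tools

Besides basic measure theory and probability, the proof of Theorem 1 uses two textbook facts. For a finite measure $\lambda$ on $\mathbb R^d$, the local dimensions $\underline d(\lambda,z)$ and $\overline d(\lambda,z)$ are the lower and upper limits of $-N^{-1}\log\lambda(B(z,\delta_N))$. Balls are closed, and all sequences of radii $\delta_N=e^{-N+o(N)}$ give the same values.

**(T1)** [F, Chapters 2 and 10] Let $E$ be a Borel set. If $\underline d(\lambda,\cdot)\le s$ on $E$, then $\dim_HE\le s$. If $\underline d(\lambda,\cdot)\ge s$ on $E$ and $\lambda(E)>0$, then $\dim_HE\ge s$. The same statements hold with $\overline d$ and $\dim_P$.

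**(T2)** [AN, Chapter I] If $(Z_n)$ is a Galton–Watson process with bounded offspring of mean $M>1$, then $Z_n/M^n$ has a limit in $(0,\infty)$ almost surely on non-extinction.

## 2. The basic estimate

Throughout, $C$ denotes constants that depend only on the maps and the $\alpha_i$. The notation $o(N+k)$ refers to $N+k\to\infty$, which includes the case of fixed $N$.

### Measures

For a sequence $p=(p_n)_{n\ge1}$ in $P$, let $m_p=\bigotimes_np_n$. Put
$$X_n(x)=\frac{\mathbf 1\{x|n\text{ is alive}\}}{\alpha(x|n)} .$$
For each $x$, this is a martingale of mean one for the filtration $\mathcal F_n=\sigma(c(v):|v|<n)$. Hence the measures $X_nm_p$ almost surely converge on all cylinders to a measure $\nu_p$.

The measure $\mu_p=\pi_*\nu_p$ is the IMM with weights $W_i(v)=p_{|v|+1}(i)c_i(v)/\alpha_i$. It has type $\ell$ if $p$ is constant on blocks.

### Approximate cubes

Fix a positive integer $\kappa$ such that $-\log|a_{i,j}|\ge1/\kappa$ for all $i,j$. Given $p$ and an integer $N\ge0$, define
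$$g_j=\max\Big\{n\ge0:\sum_{t\le n}\chi_j(p_t)\le N\Big\},\qquad D_n=\{j:n\le g_j\}\quad(n\ge1).$$
The sets $D_n$ decrease. The partial sums defining $g_j$ have increments at least $1/\kappa$. Therefore $g_j\le\kappa N$, and we have the following stability property.

> **(S)** If a change of $p$ alters these partial sums by at most $b$ for $n\le\kappa N$, then each $g_j$ moves by at most $\kappa b+1$. So at most $C(b+1)$ of the sets $D_n$ change.

Define the *cell* and the *box* of $x$ by
$$Q_N(x)=\{y\in\Sigma:y_n\sim_{D_n}x_n\text{ for all }n\},\qquad R_N(x)=\prod_{j=1}^df_{x_1,j}\circ\dots\circ f_{x_{g_j},j}([0,1]).$$
The cells form a finite partition $\mathcal Q_N$ of $\Sigma$. The box depends only on the cell, and it contains the image of the cell under $\pi$.

**Lemma 3.** *The boxes of distinct cells of $\mathcal Q_N$ have disjoint interiors.*

*Proof.* Let $x,y$ lie in distinct cells, and let $n$ be the first index with $x_n\not\sim_{D_n}y_n$. We have $D_n=\{j:\chi_j(q)\le N/n\}$ for $q=(p_1+\dots+p_n)/n$. So (G) gives $j\in D_n$ such that $f_{x_n,j}((0,1))$ and $f_{y_n,j}((0,1))$ are disjoint. For $t<n$ we have $j\in D_t$, hence $f_{x_t,j}=f_{y_t,j}$. Since $n\le g_j$, the $j$-th sides of the two boxes have disjoint interiors. ∎

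### The exponent

For $q\in P$ put
$$H(q)=\sum_iq(i)\log\frac{\alpha_i}{q(i)},\qquad h_D(q)=-\sum_iq(i)\log q([i]_D).$$
Terms with $q(i)=0$ are always omitted. These functions are continuous and concave, with $0\le h_D\le\log\#I$ and $h_\emptyset=0$. The vector $q^*(i)=\alpha_i/M$ satisfies $H(q^*)=\log M>0$.

For integers $N,k\ge0$ define
$$F_{N,k}(p)=\sum_{n\le k}H(p_n)+\sum_{n>k}h_{D_n}(p_n),\qquad F_N(p)=\inf_{k\ge0}F_{N,k}(p),$$
and set
$$\underline s(p)=\liminf_{N\to\infty}\frac{F_N(p)}N,\qquad \overline s(p)=\limsup_{N\to\infty}\frac{F_N(p)}N .$$
For $N=0$, the only cell is $\Sigma$ and $F_{0,k}=\sum_{n\le k}H(p_n)$.

Call $p$ *admissible* if all $p_n(i)$ are positive and $\liminf_kF_{0,k}(p)/k>0$. In that case there is $\xi>0$ such that $F_{N,k}\ge F_{0,k}\ge\xi k$ for large $k$, whereas $F_{N,0}\le CN$. So
$$F_N=F_{N,k_N}\quad\text{for some }k_N=O(N). \tag{1}$$

Let $\mathcal A$ be the set of admissible sequences that are constant on blocks. It contains the constant sequence $q^*$. We will show that the two dimensions of $K_\omega$ are the non-random numbers
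$$s_H=\sup_{p\in\mathcal A}\underline s(p),\qquad s_P=\sup_{p\in\mathcal A}\overline s(p).$$

### Typical points

Call $x$ *$p$-typical* if $p_n(x_n)>0$ for all $n$ and
$$\sum_{n\le k}\phi_n(x_n)=\sum_{n\le k}\sum_ip_n(i)\phi_n(i)+o(k) \tag{2}$$
for each of the following finitely many sequences of nonnegative functions:
$$\phi_n(i)=-\log|a_{i,j}|,\qquad-\log\alpha_i,\qquad-\log p_n(i),\qquad-\log p_n([i]_D).$$
For $x\in\Sigma$, let $p^x_n\in P$ be the vector of letter frequencies of $x$ in the block containing $n$.

**Lemma 4.** *(a) For every $p$, $m_p$-almost every $x$ is $p$-typical.*

*(b) Every $x\in\Sigma$ is $p^x$-typical.*

*(c) If $x$ is $p$-typical, then all sides of $R_N(x)$ have length $e^{-N+o(N)}$, and*
$$\frac{m_p(Q_N(x)\cap[x|k])}{\alpha(x|k)}=\exp\big(-F_{N,k}(p)+o(N+k)\big). \tag{3}$$
*These estimates are uniform on any set of $p$-typical points on which (2) is uniform.*

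*Proof.* (a) Under $m_p$ the variables $\phi_n(x_n)$ are independent. Their second moments are uniformly bounded, because $t\log^2t$ is bounded on $(0,1]$. Apply Kolmogorov's strong law.

(b) Clearly $p^x_n(x_n)>0$. Over the whole $r$-th block, the two sums in (2) are equal, and they are at most $C\ell_r$. Their terms are nonnegative. So if $k$ lies in that block, the error in (2) is at most $C\ell_r=o(k)$.

(c) By (2), the logarithm of the $j$-th side is $-\sum_{n\le g_j}\chi_j(p_n)+o(N)=-N+o(N)$. The logarithm of the left side of (3) is
$$\sum_{n\le k}\log\frac{p_n(x_n)}{\alpha_{x_n}}+\sum_{n>k}\log p_n([x_n]_{D_n}).$$
Terms of the second sum with $D_n=\emptyset$ vanish. The remaining indices form at most $d$ subintervals of $[1,\kappa N]$, on each of which $D_n$ is constant. Apply (2) at $k$ and at the endpoints of these intervals. ∎

## 3. The upper bounds

Given a non-random probability measure $\rho$ on $\Sigma$, define
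$$\lambda_\rho=\pi_*\Big(\sum_{k\ge0}\frac{X_k\,\rho}{(k+1)^2}\Big).$$
Its expected mass is $\sum_k(k+1)^{-2}$, so it is almost surely finite. Say that $\rho$ *dominates* $p$ if $\rho([w])\ge e^{-o(|w|)}m_p([w])$, uniformly over words $w$ of the same length.

**Lemma 5.** *Suppose that $\rho$ dominates $p$ and that $x\in\Sigma_\omega$ is $p$-typical. Then $\delta_N:=\operatorname{diam}R_N(x)=e^{-N+o(N)}$, and*
$$-\log\lambda_\rho(B(\pi x,\delta_N))\le F_{N,k}(p)+o(N+k). \tag{4}$$

*Proof.* The set $E=Q_N(x)\cap[x|k]$ is a union of cylinders of length $k+\kappa N$, and $\pi$ maps it into the ball. Since $x|k$ is alive, $X_k=1/\alpha(x|k)$ on $E$. So the ball has mass at least
$$\frac{\rho(E)}{(k+1)^2\,\alpha(x|k)}\ge e^{-o(N+k)}\frac{m_p(E)}{\alpha(x|k)} .$$
Now apply Lemma 4(c). ∎

**Proposition 6.** *Almost surely, $\dim_HK_\omega\le s_H$ and $\dim_PK_\omega\le s_P$.*

*Proof.* Let $\rho$ be the law of the following random sequence. Independently for each $r$, choose $q$ uniformly among the vectors of $P$ with entries in $\ell_r^{-1}\mathbb Z$, and fill the $r$-th block with independent letters of law $q$.

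There are at most $(\ell_r+1)^{\#I}$ choices of $q$. So for every $x\in\Sigma$ and every word $w$ with $L_{r-1}<|w|\le L_r$,
$$\rho([w])\ge m_{p^x}([w])\prod_{t\le r}(\ell_t+1)^{-\#I}.$$
The product is $e^{-o(|w|)}$, because $\ell_t\to\infty$ and $L_r\sim L_{r-1}$. Thus $\rho$ dominates every $p^x$.

Fix an outcome for which $\lambda=\lambda_\rho$ is finite. The rest of the argument is deterministic. Take any $x\in\Sigma_\omega$ and $\varepsilon\in(0,1)$, and put
$$p=p^x,\qquad p'_n=(1-\varepsilon)p_n+\varepsilon q^* .$$
By concavity,
$$H(p_n')\ge(1-\varepsilon)H(p_n)+\varepsilon\log M,\qquad h_D(p'_n)\ge(1-\varepsilon)h_D(p_n).$$
By (S), the sets $D_n$ for $p$ and for $p'$ differ for at most $C(\varepsilon N+1)$ indices. Therefore
$$F_{N,k}(p')\ge(1-\varepsilon)F_{N,k}(p)+\varepsilon k\log M-C(\varepsilon N+1).$$
By Lemma 4(b), we may apply (4) to $x$ and $p$. This gives
$$F_{N,k}(p')\ge-(1-\varepsilon)\log\lambda(B(\pi x,\delta_N))+\varepsilon k\log M-C\varepsilon N-o(N+k). \tag{5}$$

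First take $N=0$ in (5). Since $\lambda$ is finite, $\liminf_kF_{0,k}(p')/k\ge\varepsilon\log M$. Hence $p'\in\mathcal A$.

Next take $k=k_N=O(N)$, as given by (1) for $p'$. Divide by $N$ and take lower and upper limits:
$$(1-\varepsilon)\,\underline d(\lambda,\pi x)\le s_H+C\varepsilon,\qquad(1-\varepsilon)\,\overline d(\lambda,\pi x)\le s_P+C\varepsilon .$$
Let $\varepsilon\to0$. The resulting bounds hold at every point of $K_\omega$, so (T1) finishes the proof. ∎

## 4. The dimensions of the measures

**Proposition 7.** *Let $p$ be admissible. Almost surely on survival, $\mu_p$ is nonzero, has support $K_\omega$, and satisfies*
$$\dim_H\mu_p=\underline s(p),\qquad\dim_P\mu_p=\overline s(p).$$
*In the deterministic case these two formulas hold for every sequence $p$.*

*Proof.* Write $m,\nu,\mu$ for $m_p,\nu_p,\mu_p$, and put $\nu_n=X_nm$. By Lemma 4(a) and Egorov's theorem, there are non-random Borel sets $A$ of $p$-typical points, with $m(A)$ arbitrarily close to $1$, on which (2) is uniform. Let $A$ be such a set.

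**Step 1: the second moment.** If the longest common prefix of $x$ and $y$ has length $k<n$, then independence between vertices gives
$$\mathbb E[X_n(x)X_n(y)]=\frac{\mathbb P(c_{x_{k+1}}=c_{y_{k+1}}=1)}{\alpha_{x_{k+1}}\,\alpha_{y_{k+1}}\,\alpha(x|k)} .$$
If $x|n=y|n$, the expectation is $1/\alpha(x|n)$. In both cases it is at most $C\sum_{k\ge0}\mathbf 1_{[x|k]}(y)/\alpha(x|k)$. Integrate with respect to $m$ over $y\in Q_N(x)$ and $x\in A$, and use (3):
$$\sup_n\ \mathbb E\sum_{Q\in\mathcal Q_N}\nu_n(A\cap Q)^2\le C\sum_{k\ge0}e^{-F_{N,k}+o(N+k)}\le e^{-F_N+o(N)}. \tag{6}$$

To check the last inequality, recall that $F_{N,k}\ge\xi k$ for large $k$ and that $F_N\le CN$. For a large constant $b$, the terms with $k>bN$ are $O(e^{-\xi k/2})$, so their sum is $O(e^{-F_N})$. Each of the other $O(N)$ terms is at most $e^{-F_N+o(N)}$. This also shows that the series is finite for every $N\ge0$.

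**Step 2: passing to the limit.** By (6) with $N=0$, the martingale $\nu_n(A)$ is bounded in $L^2$. Hence
$$1\ge\mathbb E\,\nu(\Sigma)\ge\mathbb E\lim_n\nu_n(A)=m(A).$$
Letting $m(A)\to1$ gives $\mathbb E\,\nu(\Sigma)=1$, so $(\nu_n(\Sigma))$ is uniformly integrable. It follows that $\nu_n(E)=\mathbb E[\nu(E)\mid\mathcal F_n]$ for cylinders $E$, and then for all Borel sets $E$ by the monotone class theorem.

In particular, for each Borel set $E$ we have $\mathbb E\,\nu(E)=m(E)$, and $\nu_n(E)\to\nu(E)$ almost surely. Fatou's lemma and (6) now give
$$\mathbb E\sum_{Q\in\mathcal Q_N}\nu(A\cap Q)^2\le e^{-F_N+o(N)}. \tag{7}$$

**Step 3: $\nu\neq0$ on survival.** Let $Z_n$ be the number of alive words of length $n$. Since $p$ has positive entries, $\nu=0$ exactly when the cascades rooted at all these words vanish. Given $\mathcal F_n$, these cascades are independent, and each vanishes with the same non-random probability $\theta_n$. By Lévy's zero–one law,
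$$\theta_n^{Z_n}=\mathbb P(\nu=0\mid\mathcal F_n)\longrightarrow\mathbf 1_{\{\nu=0\}}\quad\text{almost surely}.$$
By (T2), almost surely on survival, $\nu\neq0$ is therefore equivalent to the non-random condition $\theta_n^{M^n}\to0$. This condition holds, because $\mathbb P(\nu\ne0)>0$ by Step 2.

Shifts of $p$ are admissible, so the same conclusion holds for the cascade rooted at any word. Hence $\mu$ has support $K_\omega$.

**Step 4: lower bounds.** Call two cells of $\mathcal Q_N$ that meet $A$ *neighbours* if their boxes are within distance $e^{-N}$. These boxes have disjoint interiors by Lemma 3, and their sides are uniformly $e^{-N+o(N)}$ by Lemma 4(c). Comparing volumes, each such cell has at most $e^{o(N)}$ neighbours, itself included.

Put $\mu_A=\pi_*(\nu|_A)$. Using $2uv\le u^2+v^2$, we get
$$\int\mu_A(B(z,e^{-N}))\,d\mu_A(z)\le\sum_{Q,Q'\text{ neighbours}}\nu(A\cap Q)\,\nu(A\cap Q')\le e^{o(N)}\sum_{Q}\nu(A\cap Q)^2 ,$$
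where the factor $e^{o(N)}$ is non-random. So by (7), for every $\varepsilon>0$,
$$\mathbb E\int\sum_Ne^{F_N-\varepsilon N}\mu_A(B(z,e^{-N}))\,d\mu_A(z)<\infty .$$
Thus almost surely, for $\mu_A$-almost every $z$, we have $\mu_A(B(z,e^{-N}))\le e^{-F_N+\varepsilon N}$ for all large $N$. Letting $\varepsilon\to0$ along a sequence gives
$$\underline d(\mu_A,z)\ge\underline s(p),\qquad\overline d(\mu_A,z)\ge\overline s(p).$$

Take a sequence of sets $A$ with $m(A)\to1$. Their union almost surely carries $\nu$, since $\mathbb E\,\nu=m$. So every Borel set $E$ with $\mu(E)>0$ has $\mu_A(E)>0$ for one of them. By (T1), $\dim_HE\ge\underline s(p)$ and $\dim_PE\ge\overline s(p)$.

**Step 5: upper bounds.** Since $\mathbb E\,\nu=m$, almost surely $\nu$-almost every $x$ is a $p$-typical point of $\Sigma_\omega$. Apply Lemma 5 with $\rho=m$ and $k=k_N$. It shows that the Borel set
$$\{z:\ \underline d(\lambda_m,z)\le\underline s(p),\ \ \overline d(\lambda_m,z)\le\overline s(p)\}$$
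has full $\mu$-measure. By (T1), its Hausdorff dimension is at most $\underline s(p)$ and its packing dimension is at most $\overline s(p)$.

**The deterministic case.** Let $p$ be arbitrary. Now $\nu=m$ and $H\ge h_D$, so (1) holds with $k_N=0$. Also (7) follows directly from (3) with $k=0$, since
$$\sum_Qm(A\cap Q)^2\le\sup_{x\in A}m(Q_N(x)).$$
Steps 4 and 5 apply unchanged. ∎

## 5. Proof of Theorem 1

Choose a countable subset of $\mathcal A$ over which the suprema of $\underline s$ and $\overline s$ are $s_H$ and $s_P$. By Proposition 7, almost surely on survival, the corresponding measures $\mu_p$ are all nonzero IMMs of type $\ell$, and the suprema of their dimensions are $s_H$ and $s_P$. With Proposition 6 this gives
$$s_H\le\sup_\mu\dim_H\mu\le\dim_HK_\omega\le s_H,$$
and likewise for packing dimension.

It remains to attain $s_P$ in the deterministic case. There $F_N=F_{N,0}$ depends only on the first $\kappa N$ terms of the sequence. By (S), changing finitely many terms changes $F_N$ by $O(1)$, and so does not change $\overline s$.

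Choose $p^{(t)}\in\mathcal A$ with $\overline s(p^{(t)})>s_P-1/t$, and build $p$ in stages. At stage $t$, finitely many blocks have been fixed. Complete them by the terms of $p^{(t)}$ in all later positions. The completed sequence satisfies $F_{N_t}>(s_P-1/t)N_t$ for some $N_t\ge t$. Fix its terms up to a later block end beyond $\kappa N_t$.

The resulting sequence $p$ is constant on blocks and has $\overline s(p)\ge s_P$. By Proposition 7, $\dim_P\mu_p=\overline s(p)$, which must then equal $\dim_PK_\omega=s_P$. ∎

This completes the proof of the theorem of Barral and Brunet.

## 6. Complement: proof of Theorem 2

Put $s=s_H$. If $s=0$, the constant sequence $q^*$ proves both claims. So assume $s>0$.

### Continuous time

A *path* is a measurable map $\gamma:(0,\infty)\to P$. For real $T,u\ge0$, define $\tau_j\le\kappa T$ by $\int_0^{\tau_j}\chi_j(\gamma)=T$. Put $D(t)=\{j:t\le\tau_j\}$ and
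$$G_{T,u}(\gamma)=\int_0^uH(\gamma(t))\,dt+\int_u^\infty h_{D(t)}(\gamma(t))\,dt .$$
The definitions give three properties.

1. If $\gamma(t)=p_{\lceil t\rceil}$, then $|G_{T,u}(\gamma)-F_{\lfloor T\rfloor,\lfloor u\rfloor}(p)|\le C$.
2. For $b>0$, $G_{T,u}(\gamma(b\,\cdot))=G_{bT,bu}(\gamma)/b$.
3. If $u\ge\kappa T$, then $G_{T,u}=G_{u/\kappa,u}$.

Say that $\gamma$ has *level* $\sigma>0$ if $G_{T,u}(\gamma)\ge\sigma T$ whenever $u\le\kappa T$. By property 3, it then satisfies $G_{T,u}(\gamma)\ge\sigma\max(T,u/\kappa)$ for all $T,u$. This has the following consequence.

> **(L)** If $\gamma$ has level $\sigma$, $p$ has positive entries, and $F_{N,k}(p)\ge G_{N,k}(\gamma)-o(N+k)$, then $p$ is admissible and $\underline s(p)\ge\sigma$.

### A path of level $s$

By the definition of $s_H$ and properties 1 and 2, there are paths $\gamma_n$ with
$$G_{T,u}(\gamma_n)\ge(s-1/n)T\qquad(T\ge1/n,\ u\ge0).$$
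Pass to a subsequence that converges weak-* in $L^\infty$. The limit $\gamma$ is a path, since $P$ is closed and convex.

Fix $T>0$ and $u$. The times $\tau_j$ of $\gamma_n$ converge to those of $\gamma$. So, up to an error $o(1)$, we may compute $G_{T,u}(\gamma_n)$ using the sets $D(t)$ of $\gamma$. With these sets fixed, the functional is concave and norm-continuous on the closed convex set of paths in $L^2(0,u+\kappa T)$. It is therefore weakly upper semicontinuous. Hence $G_{T,u}(\gamma)\ge sT$, and $\gamma$ has level $s$.

### Proof of (a)

For $n$ in the $r$-th block, put
$$p_n=\Big(1-\frac1r\Big)\frac1{\ell_r}\int_{L_{r-1}}^{L_r}\gamma+\frac1r\,q^* .$$
Then $\sum_{n\le k}p_n=\int_0^k\gamma+o(k)$, so $g_j=\tau_j+o(N)$ at scale $T=N$.

Let $\psi$ be $H$ or one of the $h_D$. Jensen's inequality on complete blocks, together with $\ell_r=o(L_{r-1})$, gives
$$\sum_{a<n\le b}\psi(p_n)\ge\int_a^b\psi(\gamma)-o(b),\qquad\text{uniformly in }0\le a\le b .$$
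Thus $F_{N,k}(p)\ge G_{N,k}(\gamma)-o(N+k)$. By (L), $p\in\mathcal A$ and $\underline s(p)=s$. Now apply Proposition 7. ∎

### Proof of (b)

We close up a nearly recurrent path, in the spirit of [DS], keeping track of the entropies as well as the exponents.

Let $\Phi(q)$ be the vector listing $H(q)$ and all the $\chi_j(q)$ and $h_D(q)$. Put $V_\gamma(t)=\int_0^t\Phi(\gamma)$. If two paths satisfy $|V_\gamma-V_{\gamma'}|\le\eta$ on $[0,\kappa T]$, then their times $\tau_j$ differ by at most $\kappa\eta$. Since $G_{T,u}$ is a sum of at most $d+1$ increments of coordinates of the Lipschitz function $V_\gamma$, it follows that
$$|G_{T,u}(\gamma)-G_{T,u}(\gamma')|\le C\eta\qquad(u\le\kappa T). \tag{8}$$

Let $\gamma$ have level $s$, and write $V=V_\gamma$. Fix a small $\varepsilon\in(0,1/2)$ and put $R=\kappa/\varepsilon$. The functions $t\mapsto V(R^nt)/R^n$ are uniformly Lipschitz and vanish at $0$. By the Arzelà–Ascoli theorem, two of them are within $\varepsilon$ of each other on $[0,R]$. Rescaling $\gamma$ preserves its level, so we may assume that for some $\beta\ge R$,
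$$|V(\beta t)-\beta V(t)|\le\varepsilon\beta\qquad(0\le t\le R). \tag{9}$$

Let $\bar\gamma$ equal $\gamma$ on $[1,\beta)$, extended by $\bar\gamma(\beta t)=\bar\gamma(t)$. Then $\bar V=V_{\bar\gamma}$ satisfies $\bar V(\beta t)=\beta\bar V(t)$. On $[1,\beta]$, the difference $\bar V-V$ is the constant
$$\frac{V(\beta)-\beta V(1)}{\beta-1},$$
whose norm is at most $2\varepsilon$. Using (9) again, $|\bar V-V|\le3\varepsilon\beta$ on $[\beta,R\beta]$. Hence
$$|\bar V(t)-V(t)|\le C+3\varepsilon t\qquad(0\le t\le R\beta).$$
By (8), $G_{T,u}(\bar\gamma)\ge(s-C\varepsilon)T$ for $1/\varepsilon\le T\le\beta/\varepsilon$ and $u\le\kappa T$. This range of $T$ is a full period, so $\bar\gamma$ has level $s-C\varepsilon$ by property 2.

By $L^1$ approximation, choose a continuous path $\tilde\gamma$ with positive entries such that
$$\tilde\gamma(\beta t)\equiv\tilde\gamma(t),\qquad\int_1^\beta|\Phi(\tilde\gamma)-\Phi(\bar\gamma)|\le\varepsilon .$$
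Summing over periods gives $|V_{\tilde\gamma}(t)-\bar V(t)|\le2\varepsilon t$ for all $t$. By (8), $\tilde\gamma$ has level $s-C\varepsilon$, with a larger $C$.

Finally put $p_n=\tilde\gamma(n)$. Since $\tilde\gamma\circ\exp$ is uniformly continuous, $|\tilde\gamma(t)-p_{\lceil t\rceil}|\to0$ as $t\to\infty$. So $F_{N,k}(p)=G_{N,k}(\tilde\gamma)+o(N+k)$. By (L), $p$ is admissible and $\underline s(p)\ge s-C\varepsilon$. Apply Proposition 7, which does not require $p$ to be constant on blocks, and let $\varepsilon\to0$ along a sequence. ∎
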